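\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\def\demo{\noindent{\em Proof. }}
\def\qed{\hfill$\Box$\medskip}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fN{{\mathfrak N}}
\def\TT{{\bf T}}
\def\dif{{\rm d}}
\def\za{\mathbb{S}_{A/k}}
\def\ra{\mathbb{R}_{A/k}}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\hht}{height}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\LARGE\sc Tangent Algebras at the Generic Point of a Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{AMS 2020 {\it Mathematics Subject Classification}:
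Primary 13A30, 13N05; Secondary 13C40, 13H10.\\
\indent {\it Keywords}: module of differentials, symmetric algebra, Rees algebra, linkage.}

\begin{abstract}
\noindent We give short proofs of two theorems of Simis, Ulrich and
Vasconcelos on the equality of the symmetric and Rees algebras of a module of
differentials. One assumes that the symmetric algebra is reduced, the other
that the Rees algebra is Cohen--Macaulay. In both cases we count generators
of an ideal at the generic point of a Zariski tangent space. As a supplement,
we remove the hypothesis on embedding dimensions from the second theorem.
\end{abstract}

\section{Introduction}

Let $k$ be a perfect field and $A$ a reduced $k$-algebra essentially of
finite type. The symmetric algebra $\za$ of the module of differentials
$\Omega_{A/k}$ is the coordinate ring of the family of all Zariski tangent
spaces to $\Spec(A)$. Factoring out its $A$-torsion gives the Rees algebra
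$\ra$, which defines the closure of the tangent bundle of the regular locus.
The two algebras may differ, because tangent spaces at singular points can be
large enough to produce additional components.

The comparison of these algebras is the central theme of the paper
\cite{SUV} of Simis, Ulrich and Vasconcelos. Each of its two main sections
is headed by a criterion for $\za=\ra$. By \cite[2.1]{SUV}, equality holds if
$\za$ is reduced and the local equations of $A$ involve few quadrics. By
\cite[3.1]{SUV}, it holds for a local complete intersection in characteristic
zero if $\ra$ is Cohen--Macaulay and $\edim A_\fp\leq 2\dim A_\fp$ for all
primes $\fp$. We reprove both theorems in their full generality. The
normality results of \cite{SUV} are not considered here.

We now outline the arguments and their relation to earlier work.

\medskip

After localizing $A$, an additional component is defined by $\fm\za$, where
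$\fm$ is the maximal ideal. Section~2 treats reducedness. If $\za$ is
reduced, its localization at $\fm\za$ is a field. This field is a quotient of
a regular local ring, and counting generators of the maximal ideal of that
ring finishes the proof (Theorem~\ref{reduced}). The original proof instead
splits the torsion off each symmetric power, estimates its Hilbert function,
and compares this asymptotically with the number of relations modulo $\fm^2$.
The local computation that we use is not new. It occurs in
\cite[proof of 2.10]{SUV}, in connection with normality, and Musta\c{t}\u{a}
determined the regular locus of $\Spec(\za)$ for local complete intersections
(see \cite[Section 4]{Mu}). Our observation is that this computation alone
proves the theorem.

Section~3 treats Cohen--Macaulayness. The proof in \cite{SUV} draws on four
substantial results: a specialization theorem for Rees algebras, to make the
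residue field algebraic; a theorem of Lipman, to settle dimension one; the
structure theorem \cite[4.7]{RAM} for Rees algebras of modules of projective
dimension one; and the integral dependence of a function on its partial
derivatives. Our proof of Theorem~\ref{cm} quotes none of these, and treats
all dimensions and residue fields at once. The additional component is linked
to $\ra$, hence is Cohen--Macaulay. This forces its ideal to be extended from
$A$, which bounds the number of generators of an ideal containing all entries
of the Jacobian matrix. Differentiating along a single curve then gives a
contradiction. That last step is the classical computation behind the
integral dependence just mentioned. Duality in symmetric algebras that are
complete intersections has been used before to find equations of Rees
algebras, including some algebras $\ra$ (see \cite{KPU}, \cite{We}).

The journal version of \cite{SUV} asks, in Question 3.3, whether the
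assumption $\edim A_\fp\leq 2\dim A_\fp$ can be dropped. Costantini and Dang
\cite{CD} removed it at the vertex of a homogeneous complete intersection,
using \cite[3.1]{SUV} at the other primes. At the end of Section~3 we remove
it altogether (Theorem~\ref{noF0}). This supplement does rely on \cite{RAM},
and nothing before it depends on it.

\section{The Zariski tangent algebra}

We need one standard fact about differentials (see \cite[Sections 6 and 7]{Ku}).

\begin{itemize}
\item[(D)] If $(R,\fn)$ is a regular local ring essentially of finite type
over the perfect field $k$, then $\Omega_{R/k}$ is free of finite rank and
the map $\fn/\fn^2\rightarrow\Omega_{R/k}/\fn\Omega_{R/k}$ induced by $\dif$
is injective.
\end{itemize}

For such a ring we choose a basis $\TT=T_1,\ldots,T_n$ of $\Omega_{R/k}$ and
regard differentials as linear forms in $R[\TT]$. If $A=R/I$, the conormal
sequence gives
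\begin{equation}\label{pres}
\za=R[\TT]/(f,\,\dif f\mid f\in I).
\end{equation}
As usual, $\mu(\cdot)$ denotes the minimal number of generators.

\begin{Theorem}[{\cite[2.1]{SUV}}]\label{reduced}
Let $k$ be a perfect field and $A$ a reduced $k$-algebra essentially of
finite type. Suppose that the localization of $A$ at each non-minimal prime
has a presentation $R/I$, with $(R,\fn)$ regular local and essentially of
finite type over $k$, such that
\[ I\subset\fn^2\qquad\mbox{and}\qquad \mu((I+\fn^3)/\fn^3)<\dim R. \]
Then reducedness and $A$-torsionfreeness of $\za$ are equivalent.
\end{Theorem}

\demo If $\za$ is torsionfree it embeds in $\za\otimes_A{\rm Quot}(A)$, a
product of polynomial rings over fields, so it is reduced.

Let $\za$ be reduced. Its zerodivisors lie in its minimal primes, so it
suffices to show that each minimal prime $P$ contracts to a minimal prime of
$A$. Suppose that $P\cap A$ is not minimal. Localizing there, we may assume
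that $A=R/I$ is as in the statement and that $P$ contains the maximal ideal
$\fm$ of $A$. The ring $\za/\fm\za$ is the symmetric algebra of a vector
space, hence a domain. Thus $P=\fm\za$.

The localization of $R[\TT]$ at $\fn R[\TT]$ is a regular local ring of
dimension $\dim R$; let $\fN$ be its maximal ideal. Since $(\za)_P$ is a
field, (\ref{pres}) shows that $\fN$ is generated by the elements $f$ and
$\dif f$ with $f\in I$. Choose $f_1,\ldots,f_m\in I$ generating $I$ modulo
$\fn^3$, with $m<\dim R$. Any $f\in I$ lies in $\fn^2$ and can be written
$f=\sum a_if_i+h$ with $h\in\fn^3$, so that
\[ \dif f=\sum a_i\,\dif f_i+\sum f_i\,\dif a_i+\dif h
\equiv\sum a_i\,\dif f_i \pmod{\fN^2}. \]
Therefore $\dif f_1,\ldots,\dif f_m$ span $\fN/\fN^2$, a vector space of
dimension $\dim R>m$. This is a contradiction. \qed

\section{The Rees algebra}

From now on $k$ has characteristic zero. We begin by fixing notation for a
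local complete intersection $(A,\fm)$ essentially of finite type over $k$.
Write $A=R/I$, where $(R,\fn)$ is as in (D) and $I\subset\fn^2$ is generated
by a regular sequence $f_1,\ldots,f_g$. Let $\Theta$ be the $n\times g$
matrix whose columns express the $\dif f_i$ in the basis $\TT$, and let
$\theta$ be its image over $A$. Then
\[ \za=B/L,\qquad\mbox{where}\quad B=A[\TT]\quad\mbox{and}\quad
L=(\dif f_1,\ldots,\dif f_g)B\subset\fm B. \]

Let $\fq$ be a prime of $A$, with residue field $k(\fq)$. The localization of
$R$ at the preimage of $\fq$ has dimension $g+\dim A_\fq$, and (D) applied to
it gives
\begin{equation}\label{rank}
\rank(\theta\otimes k(\fq))=g+\dim A_\fq-\edim A_\fq .
\end{equation}
The ideal $L\,k(\fq)[\TT]$ is generated by linear forms, so it is a prime
whose height is this rank. A minimal prime $P$ of $L$ lying over $\fq$ must
extend to this prime of $k(\fq)[\TT]$. Adding the height of $\fq$ we obtain
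\begin{equation}\label{height}
\hht P=g+(2\dim A_\fq-\edim A_\fq).
\end{equation}
This is the usual dimension count for symmetric algebras (cf.\ \cite{Av}, \cite{HR}).

\subsection{Cohen--Macaulayness and linkage}

We recall the basic theorem of linkage (see \cite[1.3]{PS} or \cite[21.23]{Ei}).

\begin{itemize}
\item[(L)] In a Gorenstein local ring, let $L\subsetneq H$ be proper ideals
of the same height, with $L$ generated by a regular sequence. If the quotient
by $H$ is Cohen--Macaulay, then so is the quotient by $L:H$.
\end{itemize}

\begin{Theorem}[{\cite[3.1]{SUV}}]\label{cm}
Let $A$ be essentially of finite type over a field $k$ of characteristic
zero. Suppose that, for each prime $\fp$, the ring $A_\fp$ is a complete
intersection with $\edim A_\fp\leq 2\dim A_\fp$. If $\ra$ is
Cohen--Macaulay, then this inequality is strict at all non-minimal primes.
\end{Theorem}

\demo The ring $A$ is Cohen--Macaulay and is a field at each minimal prime,
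hence is reduced. Suppose that equality holds at some non-minimal prime, and
localize at a prime that is minimal among these. In the notation above we
then have $\dim A=g\geq1$ and $\dim R=2g$, and $\edim A_\fq<2\dim A_\fq$
unless $\fq$ is minimal or $\fq=\fm$.

\medskip

\noindent{\em Step 1: $L$ has an $\fm B$-primary component $Q$, and
$C=(B/Q)_{(\fm,\TT)}$ is Cohen--Macaulay.}

By Krull's theorem, every minimal prime of $L$ has height at most $g$. By
(\ref{height}) it therefore has height exactly $g$ and lies over a minimal
prime of $A$ or over $\fm$. The only prime of height $g$ over $\fm$ is
$\fm B$, and it contains $L$. Thus $L$ is a complete intersection in the
Gorenstein ring $B$. It has no embedded primes, so
\[ L=H\cap Q, \]
where $Q$ is $\fm B$-primary and $H$ is the intersection of the primary
components lying over minimal primes of $A$. These latter components are
exactly the ones that survive when the nonzerodivisors of $A$ are inverted,
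hence $B/H=\ra$. As $H\not\subset\fm B$ we have $Q=L:H$. In particular $Q$ is
homogeneous, and $C$ is Cohen--Macaulay by (L).

\medskip

\noindent{\em Step 2: The $\fm$-primary ideal $\fa=Q\cap A$ contains the
entries of $\theta$, and $\mu(\fa)\leq g$.}

The ring $C$ has dimension $n$ and $C/(\TT)=A/\fa$ is Artinian. Hence $\TT$
is a system of parameters of $C$, and so a regular sequence. Regular
sequences are quasi-regular: a form that vanishes on the sequence has all its
coefficients in the ideal the sequence generates (see \cite[16.2]{Ma}). Thus
the coefficients of any form in $Q$ vanish in $C/(\TT)=A/\fa$, that is,
\[ Q=\fa B. \]
The inclusion $L\subset Q$ now shows that the entries of $\theta$ lie in
$\fa$. Furthermore $\fa B_{\fm B}=LB_{\fm B}$ is generated by $g$ elements.
Since $A\rightarrow B_{\fm B}$ is flat and local, $\mu(\fa)\leq g$.

\medskip

\noindent{\em Step 3: No such ideal $\fa$ exists.}

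Lift $\fa$ to an ideal $\fb\subset\fn$ generated by $g$ elements. Then
$I+\fb$ is $\fn$-primary and
\begin{equation}\label{df}
\dif f_i\in(I+\fb)\,\Omega_{R/k}\qquad(1\leq i\leq g).
\end{equation}
Since $\dim R/\fb\geq 2g-g\geq1$, some quotient of $R/\fb$ is a
one-dimensional domain. Normalize it and localize at a maximal ideal. This
gives a discrete valuation ring $(V,tV)$, essentially of finite type over
$k$, and a local $k$-homomorphism $R\rightarrow V$ with $\fb V=0$ and
$\fn V\neq0$. Hence $IV=(I+\fb)V=t^sV$ for some $s\geq1$, and one of the $f_i$
maps to $ut^s$ with $u$ a unit. By (\ref{df}),
\[ su\,t^{s-1}\dif t+t^s\dif u=\dif(ut^s)\in t^s\,\Omega_{V/k}. \]
As $su$ is a unit and $\Omega_{V/k}$ is free, it follows that
$\dif t\in t\,\Omega_{V/k}$. This contradicts (D). \qed

\begin{Example}\rm
Steps 1 and 2 work over any perfect field, but Step 3 needs $s\neq0$ in $k$.
The familiar cusp in characteristic two shows that the theorem itself can
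fail. For $A=k[x,y]_{(x,y)}/(x^2+y^3)$ one has
$\Omega_{A/k}\simeq A\oplus A/(y^2)$. Thus $\ra\simeq A[T]$ is
Cohen--Macaulay, although $\edim A=2\dim A$.
\end{Example}

\subsection{Arbitrary embedding dimension}

Without the bound on embedding dimensions, $\za$ need not be a complete
intersection and the linkage argument is unavailable. As in \cite{CD}, we
quote the following result in place of Steps 1 and 2. Here $I_r(\cdot)$
denotes the ideal of $r\times r$ minors.

\begin{Proposition}[{\cite[4.3 and 4.7]{RAM}}]\label{rows}
Let $A$ be a reduced Gorenstein local ring of dimension $d\geq1$ with
infinite residue field. Let
$0\rightarrow A^g\stackrel{\theta}{\rightarrow}A^n\rightarrow E\rightarrow0$
be exact, with $g\geq d$ and $e=n-g\geq1$, and set $r=g-d+1$. Suppose that
the Rees algebra of $E$ is Cohen--Macaulay and that
$\mu(E_\fq)\leq\dim A_\fq+e-1$ whenever $0<\dim A_\fq<d$. Then, after a
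change of basis of $A^n$, the ideal $I_r(\theta)$ is generated by the maximal
minors of the last $r$ rows of $\theta$.
\end{Proposition}

For $d\geq2$ this is \cite[4.7]{RAM} with $s=d+e-1$. For $d=1$, the module
$E$ is free modulo torsion by \cite[4.3]{RAM}, so the image of $\theta$ lies
in a free summand of $A^n$ of rank $g=r$.

In place of Step 3 we use a trace. The next lemma is a variant of the
argument of Scheja and Storch for the nonvanishing of the Jacobian in an
Artinian complete intersection (see \cite{SS}, \cite{EU}). It rests on the
classical fact that traces of regular differential forms are regular, whose
proof we include.

\begin{Lemma}\label{trace}
Let $C$ be a complete Noetherian local domain containing $k$, with a system
of parameters $f_1,\ldots,f_g$, $g\geq1$. Then
\[ \dif f_1\wedge\cdots\wedge\dif f_g\notin
(f_1,\ldots,f_g)\textstyle\bigwedge^g\Omega_{C/k}. \]
\end{Lemma}

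\demo Choose a coefficient field $K\supset k$. Then $C$ is finite over the
power series ring $P=K[[f_1,\ldots,f_g]]$. Let $F\subset F'$ be the fraction
fields of $P\subset C$, and $\Tr:F'\rightarrow F$ the trace. The derivations
$\partial/\partial f_j$ extend to $F'$; write $\nabla c$ for the vector with
entries $\partial c/\partial f_j$. There is a $C$-linear map
\[ J:\textstyle\bigwedge^g\Omega_{C/k}\longrightarrow F',\qquad
\dif c_1\wedge\cdots\wedge\dif c_g\longmapsto\det(\nabla c_1,\ldots,\nabla c_g). \]
The $P$-linear map $\Tr\circ J$ sends $\dif f_1\wedge\cdots\wedge\dif f_g$ to
$[F':F]$, a unit of $P$. So it suffices to show that $\Tr\circ J$ takes
values in $P$. As $P$ is normal, it is enough that it take values in each
localization $D$ of $P$ at a prime of height one.

Let $D'\supset C$ be the integral closure of $D$ in $F'$, and $\kappa$ the
residue field of $D$. Since $\kappa$ has characteristic zero, the
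$\kappa$-algebra $D'\otimes_D\kappa$ is a finite product of algebras
$\kappa(\alpha_i)[t]/(t^{e_i})$, where the $\alpha_i$ can be chosen with
distinct minimal polynomials. It is generated by the element
$(\alpha_i+t)_i$, so $D'=D[z]$ for some $z$ by Nakayama's lemma. Let
$h\in D[X]$ be the minimal polynomial of $z$. The derivations preserve $D$.
Differentiating the equation $h(z)=0$, and an arbitrary polynomial in $z$, we get
\[ h'(z)\nabla z\in (D')^g\qquad\mbox{and}\qquad
\nabla c\in (D')^g+D'\,\nabla z\quad\mbox{for }c\in D'. \]
A determinant with two columns equal to $\nabla z$ vanishes. Hence the image
of $J$ lies in $h'(z)^{-1}D[z]$. The trace maps this module into $D$ by
Euler's formula (see \cite[III.6]{Se}). \qed

\begin{Theorem}\label{noF0}
Let $A$ be reduced, locally a complete intersection, and essentially of
finite type over a field $k$ of characteristic zero. Then $\ra$ is
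Cohen--Macaulay if and only if $\edim A_\fp<2\dim A_\fp$ at all non-minimal
primes $\fp$. In this case $\za=\ra$.
\end{Theorem}

\demo We may work locally, in the notation fixed at the start of the section.
If the inequalities hold, (\ref{height}) and Krull's theorem show that all
minimal primes of $L$ have height $g$ and lie over minimal primes of $A$.
Thus $\za$ is a complete intersection and is $A$-torsionfree, as is well
known (see \cite{Av}).

Conversely, let $\ra$ be Cohen--Macaulay and suppose that the inequality
fails at some non-minimal prime. Localize at a prime that is minimal among
these, so that $g\geq d=\dim A\geq1$, and set $r=g-d+1$. By (\ref{rank}), the
matrix $\theta$ has rank $g$ at the minimal primes, hence is injective, and
it has rank at least $g-\dim A_\fq+1$ at $\fq$ whenever $0<\dim A_\fq<d$.
It follows that $I_r(\theta)$ is $\fm$-primary and, since
$n\geq\dim R=g+d$, that Proposition~\ref{rows} applies to $E=\Omega_{A/k}$.
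Lift the resulting change of basis to $\Omega_{R/k}$, and let $\fb$ be the
ideal of maximal minors of the last $r$ rows of $\Theta$. Then $I+\fb$ is
$\fn$-primary and
\begin{equation}\label{minors}
I_g(\Theta)\subset I_r(\Theta)\subset I+\fb .
\end{equation}

Let $C$ be the quotient of $\widehat R$ by a minimal prime of
$\fb\widehat R$. By Macaulay's bound for maximal minors, this prime has
height at most $g-r+1=d$ (see \cite[13.10]{Ma}). Hence $\dim C\geq g$. As
$C/IC$ is Artinian, $f_1,\ldots,f_g$ is a system of parameters of $C$. But
the coordinates of $\dif f_1\wedge\cdots\wedge\dif f_g$ in
$\bigwedge^g\Omega_{R/k}$ are the $g\times g$ minors of $\Theta$. By
(\ref{minors}), the image of this form therefore lies in
$I\bigwedge^g\Omega_{C/k}$, contrary to Lemma~\ref{trace}. \qed

\end{document}
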